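\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sA}{\mathsf A}
\newcommand{\step}[1]{\begin{flushleft}\textbf{\underline{#1}}\end{flushleft}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Local existence for the Landau-Coulomb equation]{A short proof of local
existence for the homogeneous Landau-Coulomb equation with $L^p$ initial datum}
\author{Claude}
\date{Autonomous unpublished manuscript}

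\begin{document}

\begin{abstract}
Golding and Loher proved that the homogeneous Landau-Coulomb equation has a unique
local smooth solution for data in $L^p\cap L^1_m$, where $p>3/2$ and
$m>\frac92\frac{p-1}{p-3/2}$. We give a short proof. This condition on $m$ makes the
equation uniformly parabolic, with H\"older coefficients, on a family of ellipsoids.
The linear Schauder estimate then bounds the solution by its averages over the
ellipsoids, and H\"older's inequality gives the $L^p\to L^\infty$ smoothing estimate,
with a slightly improved rate. The same argument gives the higher regularity. It needs
no De Giorgi iteration, weighted Sobolev inequality, entropy or Fisher information.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Collisions in a spatially uniform plasma are modeled by the homogeneous Landau-Coulomb
equation for a velocity distribution $f(t,v)\ge0$, $v\in\R^3$:
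\begin{equation}\label{eq:landau}
 \partial_tf=\nabla\cdot\big(A[f]\nabla f-f\nabla a[f]\big),
\end{equation}
where
\[
 A[f]=K*f,\qquad K(z)=\frac1{8\pi|z|}\Big(\Id-\frac{z\otimes z}{|z|^2}\Big),
 \qquad a[f]=\frac1{4\pi|\cdot|}*f.
\]
Since $\nabla\cdot A[f]=\nabla a[f]$ and $-\Delta a[f]=f$, an equivalent form is
\begin{equation}\label{eq:nondiv}
 \partial_tf=A[f]:\nabla^2f+f^2.
\end{equation}
A quadratic reaction thus competes with a diffusion that degenerates at large
velocities.

Global weak solutions were constructed by Villani \cite{Villani} and studied further by
Desvillettes \cite{Desvillettes}. Bounded data give local bounded solutions
\cite{ArsenevPeskov,HST}, and Fournier \cite{Fournier} proved uniqueness in
$L^1(0,T;L^\infty)$. For unbounded data, the difficulty is therefore to bound
$\norm{f(t)}_{L^\infty}$ by an integrable function of $t$.

Golding and Loher \cite{GL} did this for data in $L^p$, $p>3/2$, with finitely many
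moments. They propagate the $L^p$ norm by an ODE argument, based on a weighted Sobolev
inequality and the moment bounds of \cite{CDH}. They then run a De Giorgi iteration on
level sets, and obtain smoothness from the De Giorgi-Nash-Moser and Schauder theories.
A similar scheme reaches a weighted $L^{3/2}$ space in \cite{GGL}. Earlier, Silvestre
\cite{Silvestre} had proved an $L^\infty$ bound conditional on a weighted $L^p$ bound,
by an Aleksandrov-Bakelman-Pucci type argument.

More recently, Guillen and Silvestre \cite{GS} showed that the Fisher information
decreases. This has led to global solutions and to regularization estimates for much
rougher data \cite{DGGL,HJL,Ji,Xu}. However, estimates that depend only on moments and
entropy cannot give a rate $t^{-\beta}$ with $\beta<1$; see
Section~\ref{sec:constants}.

The aim of this paper is to prove the main theorem of \cite{GL} from one estimate on
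the kernel $K$ and the linear Schauder estimate.

\subsection{Main Results}

We write $\brak v=(1+|v|^2)^{1/2}$, $p'=p/(p-1)$, and
\[
 \norm h_{L^1_m}=\int_{\R^3}|h|\brak v^m\dd v,\qquad X=L^1_m\cap L^p,\qquad
 \norm h_X=\norm h_{L^1_m}+\norm h_{L^p}.
\]
As in \cite{GL}, the mass is normalized to one. A \emph{weak solution} with datum
$f_{in}$ is a non-negative $f\in L^\infty(0,T;L^1_2)$ such that
\begin{equation}\label{eq:weak}
 \int f(t)\varphi\dd v=\int f_{in}\varphi\dd v
 +\int_0^t\!\!\int f\,\big(A[f]:\nabla^2\varphi+2\nabla a[f]\cdot\nabla\varphi\big)
 \dd v\dd t'
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C^2_b(\R^3)$. We only use this notion for
$f\in L^1(0,T;L^\infty)$, where the integrals converge absolutely.

\begin{theorem}\label{thm:main}
Let $\frac32<p<\infty$, $m>\frac92\frac{p-1}{p-3/2}$ and $M>0$, and set
\begin{equation}\label{eq:beta}
 q=p-\frac{5(p-1)}{2m}\in\Big(\frac32,p\Big),\qquad
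 \beta^*=\frac3{2q}\in\Big(\frac3{2p},1\Big).
\end{equation}
There are $T,C>0$, depending only on $p,m,M$, with the following property. For every
$f_{in}\ge0$ of unit mass with $\norm{f_{in}}_X\le M$, equation \eqref{eq:landau} has
a non-negative solution $f\in C^\infty((0,T)\times\R^3)$ such that
$\norm{f(t)-f_{in}}_{L^p}\to0$ as $t\to0^+$ and
\begin{equation}\label{eq:main}
 \norm{f(t)}_X\le C,\qquad \norm{f(t)}_{L^\infty}\le Ct^{-\beta^*}
 \qquad\text{for }0<t<T.
\end{equation}
It is the only weak solution in $L^1(0,T;L^\infty)$ with datum $f_{in}$.
\end{theorem}

This is \cite[Theorem 1.1]{GL}, for the same range of $p$ and $m$. The exponent
obtained there simplifies to \eqref{eq:beta} with $9$ in place of $5$, so
\eqref{eq:main} is a little stronger. The printed statement in \cite{GL} lets $T$ and
$C$ depend only on $p$, $m$ and bounds for the moments and the entropy of $f_{in}$. In
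its proof, both also depend on $\norm{f_{in}}_{L^p}$ (see \cite[Proposition 3.1]{GL}),
as they do here. Section~\ref{sec:constants} shows that the statement is false without
that dependence.

The proof starts from the observation that the hypothesis on $m$ can be rewritten as
\begin{equation}\label{eq:m}
 m\Big(1-\frac{p'}3\Big)>3.
\end{equation}
For $f\in X$, the particles of speed at least comparable to $|v|$ contribute
$O(\brak v^{-m(1-p'/3)})$ to $A[f](v)$. The slower ones produce eigenvalues of sizes
$\brak v^{-3},\brak v^{-1},\brak v^{-1}$. Under \eqref{eq:m} the slower particles
dominate, so a linear change of variables makes \eqref{eq:nondiv} uniformly parabolic
near $v$. The strict inequality leaves room for H\"older continuity of the
coefficients. As long as $t\norm{f(t)}_{L^\infty}\le1$, the Schauder estimate then
bounds $f(t,v)$ by an average of $f$, and the $X$ norm controls this average.

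The change of variables is due to Cameron, Silvestre and Snelson
\cite[Lemma 4.1]{CSS}, who used it to prove upper bounds for moderately soft
potentials. It was combined with Schauder estimates by Henderson and Snelson \cite{HS}
and by Guillen and Silvestre \cite{GS}, for solutions already known to be bounded. Our
contribution is to apply it with constants that depend only on the $X$ norm, so that it
produces the $L^\infty$ bound. The lower bound on $A[f]$ follows a classical argument
\cite{DV,Silvestre}, and the absorption in Lemma~\ref{lem:local} is a standard device
(see \cite{Simon}). The approximation scheme and the treatment of the initial time
follow \cite{GL}.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} states the three theorems that we quote, and proves an
elementary growth bound. Section~\ref{sec:parabolic} contains the kernel estimate, and
Section~\ref{sec:smoothing} the a priori bound \eqref{eq:main}. In
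Section~\ref{sec:existence} we bound higher derivatives and construct the solution.

\section{Preliminaries}\label{sec:prelim}

We quote two results on bounded solutions, both of which are also used in \cite{GL}.

\begin{theorem}[{From \cite[Theorems 1.2 and 1.3]{HST}}]\label{thm:HST}
Let $f_{in}\in C_c^\infty(\R^3)$ be non-negative with unit mass. There are
$T^*\in(0,\infty]$ and a non-negative solution $f\in C^\infty((0,T^*);\mathcal S(\R^3))$
of \eqref{eq:landau} with $f(0)=f_{in}$, such that
$\brak v^kf\in C([0,T^*);L^\infty)$ for every $k$. If $T^*<\infty$, then
$\norm{f(t)}_{L^\infty}$ is unbounded as $t\nearrow T^*$.
\end{theorem}

We call these solutions \emph{regular}.

\begin{theorem}[{From \cite[Theorem 2]{Fournier}}]\label{thm:Fournier}
For a probability density $f_{in}\in L^1_2$, there is at most one weak solution in
$L^1(0,T;L^\infty)$.
\end{theorem}

The third result is the interior Schauder estimate for linear equations, in the form
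that asks for no regularity in time. For $\alpha\in(0,1)$ and
$Q_\rho=(-\rho^2,0]\times B_\rho$, put
\[
 |u|_{k,\rho}=\sup_{-\rho^2<s\le0}\norm{u(s)}_{C^{k,\alpha}(B_\rho)},\qquad
 \Theta_\rho(u)=|u|_{2,\rho}+|\partial_su|_{0,\rho}.
\]

\begin{theorem}[From \cite{Brandt,Knerr}]\label{thm:Schauder}
Let $\sA(s,x)$ be a symmetric matrix on $Q_1$ with
\begin{equation}\label{eq:unif}
 \sA\ge\Lambda^{-1}\Id,\qquad |\sA|_{0,1}\le\Lambda.
\end{equation}
If $u$ is smooth and $\partial_su=\sA:\nabla^2u+F$ in $Q_1$, then for
$\frac14\le\rho<\sigma\le1$,
\[
 \Theta_\rho(u)\le C(\alpha,\Lambda)\,(\sigma-\rho)^{-3}
 \big(\norm u_{L^\infty(Q_\sigma)}+|F|_{0,\sigma}\big).
\]
\end{theorem}

The power of $\sigma-\rho$ comes from scaling, since $2+\alpha\le3$, and the bound on
$\partial_su$ comes from the equation.

Splitting the convolutions at a radius and optimizing over it gives
\begin{equation}\label{eq:crude}
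 \norm{A[h]}_{L^\infty}\le C\norm h_{L^1}^{2/3}\norm h_{L^\infty}^{1/3},\qquad
 \norm{\nabla a[h]}_{L^\infty}\le C\norm h_{L^1}^{1/3}\norm h_{L^\infty}^{2/3}.
\end{equation}

\begin{lemma}\label{lem:growth}
A regular solution has unit mass at all times. With
$J(t)=\int_0^t(1+\norm{f(t')}_{L^\infty})\dd t'$, it satisfies
\[
 \norm{f(t)}_{L^1_m}\le e^{C(m)J(t)}\norm{f_{in}}_{L^1_m},\qquad
 \norm{f(t)}_{L^p}\le e^{J(t)}\norm{f_{in}}_{L^p}.
\]
\end{lemma}

\begin{proof}
By rapid decay, \eqref{eq:weak} holds for $\varphi=1$ and for $\varphi=\brak v^m$. The
first choice gives the mass. For the second we have
$|\nabla\varphi|+|\nabla^2\varphi|\le C\varphi$, so \eqref{eq:crude} and Gr\"onwall's
lemma give the moment bound. Next, let $\Phi(z)=(z+\eps)^p-\eps^p$ and
$\Psi(z)=\int_0^z\zeta\Phi''(\zeta)\dd\zeta\le(p-1)\Phi(z)$. Since $A[f]\ge0$,
\[
 \frac{\rm d}{{\rm d}t}\int\Phi(f)\le\int\nabla a[f]\cdot\nabla\Psi(f)
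 =\int f\,\Psi(f)\le(p-1)\norm f_{L^\infty}\int\Phi(f).
\]
Apply Gr\"onwall's lemma and let $\eps\to0$.
\end{proof}

\section{Uniform Parabolicity}\label{sec:parabolic}

From now on $p$ and $m$ are as in Theorem~\ref{thm:main}, and constants may depend on
them. Using \eqref{eq:m}, we fix $\alpha\in(0,1)$ such that
\begin{equation}\label{eq:alpha}
 m\Big(1-\frac{(1+\alpha)p'}3\Big)\ge3.
\end{equation}
Let $S_v$ be the symmetric matrix with eigenvalue $\brak v^{-3/2}$ along $v$ and
$\brak v^{-1/2}$ on $v^\perp$. Then $\norm{S_v}\le1$, $\det S_v=\brak v^{-5/2}$, and
\begin{equation}\label{eq:forms}
 |S_v\xi|^2=\frac{|\xi|^2+|v\times\xi|^2}{\brak v^3},\qquad
 K(z)\xi\cdot\xi=\frac{|z\times\xi|^2}{8\pi|z|^3}.
\end{equation}

\begin{lemma}\label{lem:kernel}
For all $h\in X$ and $v,\xi\in\R^3$,
\begin{equation}\label{eq:upper}
 \norm{A[h]\xi\cdot\xi}_{C^{0,\alpha}(B_1(v))}\le C\norm h_X|S_v\xi|^2.
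\end{equation}
If also $h\ge0$, $\int h=1$ and $\norm h_X\le L$, then
$A[h]\xi\cdot\xi\ge c(L)|S_v\xi|^2$ on $B_1(v)$, with $c(L)>0$.
\end{lemma}

\begin{proof}
For \eqref{eq:upper}, normalize $|S_v\xi|=1$, so that $|\xi|$ and $|v\times\xi|$ are
at most $\brak v^{3/2}$. Write $h=h_1+h_2$, where $h_1$ is the restriction of $h$ to
$\{w:\brak w\le|v|/4\}$.

For $w$ in this set and $y\in B_1(v)$, the vector $z=y-w$ satisfies $|z|\ge c\brak v$
and $|z\times\xi|\le3\brak w\brak v^{3/2}$. Hence $k(z)=|z\times\xi|^2|z|^{-3}$ obeys
\[
 k(z)\le C\brak w^2,\qquad
 |\nabla k(z)|\le\frac{2|\xi|\,|z\times\xi|}{|z|^3}+\frac{3k(z)}{|z|}\le C\brak w^2.
\]
As $m>2$, the $C^1(B_1(v))$ norm of $A[h_1]\xi\cdot\xi$ is at most $C\norm h_X$.

For $h_2$ we have $\norm{h_2}_{L^1}\le C\brak v^{-m}\norm h_X$. Let
$\kappa\in\{1,1+\alpha\}$, so that $\kappa p'<3$ by \eqref{eq:alpha}. Splitting at
$|y-w|=\rho:=\brak v^{-mp'/3}$ gives, for every $y\in\R^3$,
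\[
 \int\frac{|h_2(w)|}{|y-w|^\kappa}\dd w
 \le C\rho^{3/p'-\kappa}\norm{h_2}_{L^p}+\rho^{-\kappa}\norm{h_2}_{L^1}
 \le C\brak v^{-m(1-\kappa p'/3)}\norm h_X\le C\brak v^{-3}\norm h_X.
\]
Since $|K(z)|\le C|z|^{-1}$ and
$|K(z)-K(z')|\le C|z-z'|^\alpha(|z|^{-1-\alpha}+|z'|^{-1-\alpha})$, it follows that
$\norm{A[h_2]}_{C^{0,\alpha}(\R^3)}\le C\brak v^{-3}\norm h_X$. Multiplying by
$|\xi|^2\le\brak v^3$ completes the proof of \eqref{eq:upper}.

For the lower bound, let $\xi\ne0$ and $y\in B_1(v)$. Choose $R$ and then $\delta$ so
that $LR^{-m}=L(2\pi R\delta^2)^{1/p'}=\frac14$. The mass of $h$ outside $B_R$ is at
most $\frac14$. The points of $B_R$ within distance $\delta$ of the line $y+\R\xi$
have volume at most $2\pi R\delta^2$, so by H\"older's inequality they carry mass at
most $\frac14$. The remaining points $w\in B_R$ carry mass at least $\frac12$, and for
them $z=y-w$ satisfies
\[
 |z\times\xi|\ge\delta|\xi|,\qquad |v\times\xi|\le|z\times\xi|+(R+1)|\xi|,\qquad
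 |z|\le(R+2)\brak v.
\]
By \eqref{eq:forms}, $K(z)\xi\cdot\xi\ge c(L)|S_v\xi|^2$ at these points. Integrate
against $h$.
\end{proof}

\section{Quantitative Short Time Smoothing}\label{sec:smoothing}

In this section we prove \eqref{eq:main} for regular solutions.

\begin{proposition}\label{prop:apriori}
There are $T\in(0,1)$ and $C$, depending only on $p,m,M$, such that every regular
solution with $\norm{f_{in}}_X\le M$ has $T^*>T$ and satisfies \eqref{eq:main} on
$(0,T]$.
\end{proposition}

\step{Step 1: A local estimate}

\begin{lemma}\label{lem:local}
Let $\sA$ satisfy \eqref{eq:unif}. If $u$ is smooth on $\overline{Q_1}$, $0\le u\le1$
and $\partial_su=\sA:\nabla^2u+u^2$, then
\[
 \Theta_{1/2}(u)\le C(\alpha,\Lambda)\norm u_{L^1(Q_1)}.
\]
\end{lemma}

\begin{proof}
Write $N=\norm u_{L^1(Q_1)}$ and $\Theta_\rho=\Theta_\rho(u)$. We may assume that
$u\not\equiv0$ on $Q_{1/2}$. Let $\frac12\le\rho<1$, $\sigma=(1+\rho)/2$ and
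$U=\sup_{Q_\sigma}u\le\Theta_\sigma$.

On $Q_\sigma\subset\R^4$, the function $u$ is Lipschitz with constant
$C\Theta_\sigma$. So $u\ge U/2$ on a set of measure $c(U/\Theta_\sigma)^4$, which
gives $U^5\le C\Theta_\sigma^4N$. With $\eta=(1-\alpha)/5$, we get
\[
 |u|_{0,\sigma}\le C\Theta_\sigma^\alpha U^{1-\alpha}
 \le C\Theta_\sigma^{1-\eta}N^\eta.
\]
Since $0\le u\le1$, we have $|u^2|_{0,\sigma}\le2|u|_{0,\sigma}$.
Theorem~\ref{thm:Schauder} and the identity $\sigma-\rho=1-\sigma=(1-\rho)/2$ now give
\[
 (1-\rho)^{3/\eta}\Theta_\rho
 \le C\big((1-\sigma)^{3/\eta}\Theta_\sigma\big)^{1-\eta}N^\eta.
\]
The supremum $\Xi$ of the left side over $\frac12\le\rho<1$ is finite and satisfies
$\Xi\le C\Xi^{1-\eta}N^\eta$. Hence $\Xi\le CN$.
\end{proof}

\step{Step 2: A mean value inequality}

Let $\gamma=(1+\beta^*)/2$, so that $\beta^*<\gamma<1$. Let $\tau$ be the largest
number in $(0,\min(1,T^*)]$ such that
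\begin{equation}\label{eq:boot}
 \norm{f(t)}_{L^\infty}\le t^{-\gamma}\qquad\text{for }0<t<\tau.
\end{equation}
It exists because $f$ is bounded near $t=0$. Since $\gamma<1$, Lemma~\ref{lem:growth}
gives $\norm{f(t)}_X\le L=L(p,m,M)$ for $t<\tau$.

Fix $t\in(0,\tau)$ and $v\in\R^3$, and put $r=\sqrt{t/2}$. For
$(s,x)\in\overline{Q_1}$, define
\begin{equation}\label{eq:rescale}
 u(s,x)=r^2f(t+r^2s,\,v+rS_vx),\qquad
 \sA(s,x)=S_v^{-1}A[f(t+r^2s)](v+rS_vx)\,S_v^{-1}.
\end{equation}
Then $\partial_su=\sA:\nabla^2u+u^2$ by \eqref{eq:nondiv}, and
$0\le u\le(t/2)^{1-\gamma}\le1$ by \eqref{eq:boot}. The map $x\mapsto v+rS_vx$ is
$1$-Lipschitz, and sends $B_1$ onto an ellipsoid
\[
 E_r(v)=v+rS_vB_1\subset B_1(v),\qquad |E_r(v)|=|B_1|\,r^3\brak v^{-5/2}.
\]
Lemma~\ref{lem:kernel}, applied with $\xi=S_v^{-1}e$ for unit vectors $e$ and
polarized, shows that $\sA$ satisfies \eqref{eq:unif} with $\Lambda=\Lambda(p,m,M)$.
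Therefore Lemma~\ref{lem:local} yields
\begin{equation}\label{eq:mean}
 f(t,v)\le C\fint_{t/2}^t\fint_{E_r(v)}f(t',w)\dd w\dd t'.
\end{equation}

\step{Step 3: Closing the estimate}

The exponent $q$ was chosen so that $\frac{p-q}{p-1}=\frac5{2m}$. By H\"older's
inequality, at each time before $\tau$,
\[
 \int_{E_r(v)}f^q\le\Big(\int_{B_1(v)}f\Big)^{\frac{p-q}{p-1}}
 \Big(\int f^p\Big)^{\frac{q-1}{p-1}}
 \le C\brak v^{-5/2}\le Cr^{-3}|E_r(v)|.
\]
The average of $f$ over $E_r(v)$ is thus at most $Cr^{-3/q}$, and \eqref{eq:mean}
gives
\[
 \norm{f(t)}_{L^\infty}\le C_0t^{-\beta^*}\qquad\text{for }0<t<\tau,
\]
where $C_0=C_0(p,m,M)$. Choose $T\in(0,1)$ with $C_0T^{\gamma-\beta^*}\le\frac12$, and
suppose that $\tau\le T$. Then $\norm{f(t)}_{L^\infty}\le\frac12t^{-\gamma}$ on
$(0,\tau)$, so $\tau<T^*$ by Theorem~\ref{thm:HST}. By continuity, \eqref{eq:boot}
holds beyond $\tau$, which is a contradiction. Hence $\tau>T$, and
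Proposition~\ref{prop:apriori} is proved. \qed

\section{Short time existence}\label{sec:existence}

\subsection{Proof of Theorem \ref{thm:main}}\mbox{}

In the first two steps, $f$ is a regular solution as in
Proposition~\ref{prop:apriori}. Since $A[f]$ is nonlocal, smoothness in time on a ball
requires a bound for the time derivatives of $f$ on all of $\R^3$, and we begin with
this.

\step{Step 1: Time derivatives}

We claim that, for every $j\ge0$,
\begin{equation}\label{eq:time}
 t^j\norm{\partial_t^jf(t)}_X\le C(j,p,m,M)\qquad\text{for }0<t\le T.
\end{equation}
The case $j=0$ is known. Assume the claim up to order $j$, and take $u$ and $\sA$ from
\eqref{eq:rescale}. Applying \eqref{eq:upper} to $h=r^{2i}\partial_t^if$ gives
$|\partial_s^i\sA|_{0,1}\le C$ for $i\le j$. The function $u_i=\partial_s^iu$ solves
\[
 \partial_su_i=\sA:\nabla^2u_i
 +\sum_{l<i}\binom il\partial_s^{i-l}\sA:\nabla^2u_l+\partial_s^i(u^2).
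\]
Let $N=\norm u_{L^1(Q_1)}\le|Q_1|$ and $\rho_i=\frac14+2^{-i-2}$. Then
$\Theta_{\rho_i}(u_i)\le CN$ for $i=0,\dots,j$. For $i=0$ this is
Lemma~\ref{lem:local}. For $i\ge1$, the previous cases bound $u_i$ and the last two
terms above by $C(N+N^2)\le CN$ in the norm $|\cdot|_{0,\rho_{i-1}}$, and
Theorem~\ref{thm:Schauder} applies. In particular $|\partial_su_j(0,0)|\le CN$, that
is,
\begin{equation}\label{eq:meantime}
 t^{j+1}|\partial_t^{j+1}f(t,v)|\le C\fint_{t/2}^t\fint_{E_r(v)}f(t',w)\dd w\dd t'.
\end{equation}

It remains to see that averaging over $E_r(v)$ is bounded on $X$, uniformly in
$r\le1$. If $w\in E_r(v)$, then $|v-w|\le1$. So $\brak v$ is comparable to $\brak w$,
and $|S_v\xi|\le C|S_w\xi|$ for all $\xi$ by \eqref{eq:forms}. Thus
$\norm{S_w^{-1}S_v}=\norm{S_vS_w^{-1}}\le C$, so $v$ lies in $w+CrS_wB_1$, a set of
volume at most $C|E_r(v)|$. By Fubini's theorem,
\[
 \int_{\R^3}\fint_{E_r(v)}g(w)\dd w\dd v\le C\int_{\R^3}g\qquad\text{for all }g\ge0.
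\]
We use this with $g=\brak w^mf$ and, after Jensen's inequality, with $g=f^p$. It
bounds the $X$ norm of the right side of \eqref{eq:meantime}, and proves
\eqref{eq:time} at order $j+1$.

\step{Step 2: Higher regularity}

Call a function \emph{controlled} if its $L^\infty_tC^{0,\alpha}_v$ norm on each
cylinder $[t_0,T]\times B_R$, $t_0>0$, is bounded in terms of $t_0,R,p,m,M$ only. Let
$D^\nu$ denote a derivative in $(t,v)$. Write $K=K_1+K_2$, where $K_1\in L^1$ has
compact support and all derivatives of $K_2$ are bounded. By \eqref{eq:time}, every
derivative of $K_2*f$ is controlled. Hence $D^\nu A[f]$ is controlled whenever
$D^\nu f$ is.

We show by induction on $|\nu|$ that $D^\nu f$, $\nabla D^\nu f$, $\nabla^2D^\nu f$
and $\partial_tD^\nu f$ are controlled. For $\nu=0$ this is Lemma~\ref{lem:local},
applied to \eqref{eq:rescale}. If it holds up to order $n$, then all derivatives of
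$f$ and $A[f]$ of order at most $n+1$ are controlled. For $|\nu|=n+1$, the Leibniz
rule then shows that $(\partial_t-A[f]:\nabla^2)D^\nu f$ is controlled.
Theorem~\ref{thm:Schauder}, in the variables \eqref{eq:rescale}, completes the
induction. So every derivative of $f$ is controlled.

\step{Step 3: Passing to the limit}

Let $f_{in}$ be as in Theorem~\ref{thm:main}. Choose non-negative
$f_{in}^n\in C_c^\infty$ of unit mass with $f_{in}^n\to f_{in}$ in $X$ and
$\norm{f_{in}^n}_X\le2M$. By Proposition~\ref{prop:apriori}, applied with $2M$, the
corresponding regular solutions $f_n$ exist on a common interval $[0,T]$ and satisfy
\eqref{eq:main} uniformly. By Step 2 and the Arzel\`a-Ascoli theorem, a subsequence
converges with all derivatives, locally uniformly on $(0,T]\times\R^3$. Its limit
$f\ge0$ is smooth and satisfies \eqref{eq:main}.

For each $t>0$, the moment bound gives $f_n(t)\to f(t)$ in $L^1$. By
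\eqref{eq:crude}, $A[f_n(t)]$ and $\nabla a[f_n(t)]$ then converge uniformly to
$A[f(t)]$ and $\nabla a[f(t)]$, so $f$ solves \eqref{eq:nondiv} pointwise. For $f_n$,
the inner integral in \eqref{eq:weak} is at most
$C\norm\varphi_{C^2}(t')^{-2\beta^*/3}$. By dominated convergence, $f$ satisfies
\eqref{eq:weak}.

\step{Step 4: Initial datum and uniqueness}

By \eqref{eq:weak} and the $L^p$ bound, $f(t)\rightharpoonup f_{in}$ in $L^p$ as
$t\to0^+$. Lemma~\ref{lem:growth} for $f_n$ and Fatou's lemma give
\[
 \norm{f(t)}_{L^p}\le\exp\big(Ct^{1-\beta^*}\big)\norm{f_{in}}_{L^p}.
\]
Since $L^p$ is uniformly convex, $f(t)\to f_{in}$ strongly. Finally,
$f\in L^\infty(0,T;L^1_2)\cap L^1(0,T;L^\infty)$ by \eqref{eq:main}, so uniqueness
follows from Theorem~\ref{thm:Fournier}. \qed

\subsection{Dependence of the Constants}\label{sec:constants}

Suppose that a family of data of unit mass has weak solutions with
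$\norm{f(t)}_{L^\infty}\le C(1+t^{-\beta})$ on $(0,T)$, where $\beta\in(0,1)$, $C$ and
$T$ are common to the family. For small $r$, take $t=r^3$ in \eqref{eq:weak}, and let
$\varphi$ be a standard cutoff equal to $1$ on $B_r$ and supported in $B_{2r}$. By
\eqref{eq:crude},
\[
 \int_{B_r}f_{in}\le C\big(r^3t^{-\beta}+r^{-2}t^{1-\beta/3}+r^{-1}t^{1-2\beta/3}\big)
 \le Cr^{1-\beta}.
\]
As $r\to0$, this fails for the family
\[
 f_{in}=(1-\eps)\mu+\eps|B_r|^{-1}\mathbf 1_{B_r},\qquad \eps=1/\abs{\log r},
\]
where $\mu$ is the centered Maxwellian of unit mass for which
$\int|v|^2f_{in}=3$. These data belong to $L^p$, and both $\norm{f_{in}}_{L^1_m}$ and
$\int f_{in}\abs{\log f_{in}}$ stay bounded. So the pair $(T,C)$ in
Theorem~\ref{thm:main} cannot depend on moments and entropy alone.

\end{document}
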